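\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\IRV}{\mathcal{IRV}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pend}{\hfill$\Box$}
\newenvironment{proof}{\noindent{\sc Proof.} }{\pend\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large An elementary proof of the sojourn time asymptotics\\
in the $GI/GI/1$ feedback queue with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a customer who enters an empty $GI/GI/1$ queue with Bernoulli feedback and
intermediate regularly varying service times. Foss and Miyazawa found the tail
asymptotics of its sojourn time by way of the busy period. We give a short direct proof
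under the same assumptions. One pathwise inequality between the number of services and
their total length yields the principle of a single big jump, and dominated convergence
then yields the asymptotics. Apart from Wald's identity and the strong law of large
numbers, no result on random walks, queues or heavy tails is assumed.
\end{abstract}

\section{Introduction}
\label{sect:intro}

In a queue with feedback, a customer may pass through the waiting line several times,
and its sojourn time $U$ is the total duration of these passes. A long service delays the
current pass. It also lets many new customers in, and they delay every later pass. Thus
$U$ is a sum of service times in which the number of terms depends strongly on the terms
themselves. This dependence is the main obstacle to finding the asymptotics of
$\PP(U>x)$ as $x\to\infty$.

We consider a single server that works in first-in first-out order, with renewal input
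and i.i.d.\ service times. After each service, the customer goes to the back of the line
with probability $p\in(0,1)$ and departs with probability $q=1-p$. Tak\'acs \cite{Ta}
analysed this system for Poisson input by transforms. For renewal input and intermediate
regularly varying service times, Foss and Miyazawa \cite[Theorem~2.1]{FM} obtained the
exact tail asymptotics of $U$ for a customer who finds the system empty. Their theorem is
the subject of this paper.

The proof in \cite{FM} starts from the theorem of Foss and Zachary \cite{FZ} on the
maximum of a random walk up to a stopping time. From it the authors derive the tail of the
busy period (see also Zwart \cite{Zw}), and then the principle of a single big jump (PSBJ)
for the busy period. They transfer the PSBJ to $U$ by several truncations, and evaluate a
fourfold sum through matching upper and lower bounds. Their Appendix~C gives another
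argument for a fixed number of passes, again based on \cite{FZ}. The same theorem is the
key tool for the related fixed-point problems in \cite{AF,FM2}, and the busy period
approach is extended to generalised Jackson networks in \cite{FMY}. We know of no other
proof of \cite[Theorem~2.1]{FM}. Results on stopped sums such as those of \cite{GM} and
\cite[Theorem~10]{DFK} concern the case where the tail of the sum is equivalent to the
mean number of terms times the tail of one term, which is not the case here.

Our proof uses neither the busy period nor \cite{FZ}. We stop the sum of the service times
when it first exceeds $\delta x$, for a small fixed $\delta>0$. If the service that crosses
this level is not longer than $\delta x$, then the tagged customer is unlikely to stay
until time $x$. So, with $G$ the service time distribution, this case contributes
\[
 o(1)\,\PP(U>\delta x)+o(\Gb(x))
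\]
to $\PP(U>x)$. The estimate refers to the unknown tail itself, but the factor $o(1)$
allows us to solve it, and the contribution turns out to be $o(\Gb(x))$. In the remaining
case we fix everything except the long service time $y$. Then $U$ is asymptotically
linear in $y$, and it is enough to integrate over $y$.

Splitting at a first passage time in order to compare a tail at two levels is a classical
device. It underlies the good-$\lambda$ inequalities of Burkholder and Gundy \cite{BG} and
the inequality of Hoffmann-J{\o}rgensen \cite{HJ}. Greenwood and Monroe \cite{GM} already
related the tails of stopped sums to Burkholder's inequalities. The recursion for the
queue, the computation of the fluid constants and the idea of tilting the service times
to a walk with negative drift are taken from \cite{FM}. Our contribution is the linear
bound \eqref{eq:linear}, its use in such a splitting, and the pathwise treatment of the
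big jump.

Section~\ref{sect:main} defines the model and states the theorem.
Section~\ref{sect:psbj} formulates a PSBJ for stopped sums, and
Section~\ref{sect:proofs} contains the proofs of both results. Three elementary facts on
tails are verified in the Appendix.

We write $\Gb=1-G$, $1(\cdot)$ for an indicator, and $f(x)\sim g(x)$ if $f(x)/g(x)\to1$
as $x\to\infty$. Two classes of distributions are needed.
\begin{enumerate}
\item A distribution $G$ on $[0,\infty)$ is {\it intermediate regularly varying},
$G\in\IRV$, if $\Gb(x)>0$ for all $x$ and
\begin{equation}\label{eq:IRV}
 \lim_{\alpha\downarrow1}\ \liminf_{x\to\infty}\ \frac{\Gb(\alpha x)}{\Gb(x)}=1.
\end{equation}
\item A random variable $Z\ge0$ is {\it light-tailed} if $\EE e^{sZ}<\infty$ for some
$s>0$.
\end{enumerate}

\section{The model and the main result}
\label{sect:main}

\subsection{$GI/GI/1$ feedback queue}

The tagged customer enters an empty system at time $0$. The queue is driven by four
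mutually independent objects.
\begin{itemize}
\item[(i)] The inter-arrival times $t_1,t_2,\ldots$ are i.i.d.\ with mean
$1/\lambda\in(0,\infty)$. We put $N(t)=\max\{j\ge0:t_1+\dots+t_j\le t\}$.
\item[(ii)] The service times $\sigma_1,\sigma_2,\ldots$, numbered in the order in which
the server performs them, are i.i.d.\ with distribution $G$ and mean $b\in(0,\infty)$. We
put $S_0=0$ and $S_n=\sigma_1+\dots+\sigma_n$.
\item[(iii)] Among the first $j$ services of untagged customers, $B(j)$ end with a return
to the line. Thus $B$ is a random walk with Bernoulli$(p)$ increments and $B(0)=0$.
\item[(iv)] The tagged customer needs $K$ services, where $\PP(K=k)=qp^{k-1}$, $k\ge1$.
\end{itemize}
We assume stability, $\rho=\lambda b/q<1$, or equivalently $r=p+\lambda b<1$.

It is convenient to let the tagged customer return forever, which changes nothing up to
the end of its $K$th service. {\it Round} $k$ consists of the services that follow its
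$(k-1)$st service, up to and including its $k$th. Let $T_k$ be the time when round $k$
ends, and $X_k$ the number of other customers then present, with $X_0=0$. Round $k$
contains $1+X_{k-1}$ services. Put $Y_k=X_0+\dots+X_k$, and let $\nu_k$ be the number of
services in the first $k$ rounds. Then $\nu_0=Y_0=0$ and
\begin{equation}\label{eq:rec}
 \nu_k=k+Y_{k-1},\qquad T_k=S_{\nu_k},\qquad Y_k=N(T_k)+B(Y_{k-1}),\qquad k\ge1.
\end{equation}
The last equality holds because $Y_k$ counts all entries of untagged customers into the
line, from outside or by feedback, up to the end of round $k$. These are the dynamics of
\cite[Section~2.1]{FM}, where our $X_k$ is written $X_k^{(0)}$. The variables in
\eqref{eq:rec} are finite and independent of $K$. The sojourn time is
\[
 U=T_K=S_\nu,\qquad\mbox{where }\nu=\nu_K .
\]

\subsection{Main result}

Define $m_\ell=\lambda b(1-r^\ell)/(1-r)$ for $\ell\ge0$, so that
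\begin{equation}\label{eq:m}
 m_0=0,\qquad m_{\ell+1}=\lambda b+rm_\ell,\qquad 1+m_\ell\le\frac1{1-\rho}.
\end{equation}

\begin{theorem}[Foss and Miyazawa]\label{thr:main}
Let $\rho<1$ and $G\in\IRV$. Then $\EE X_{K-1}<\infty$ and
\begin{equation}\label{eq:main}
 \PP(U>x)\sim\frac1q\,\EE(1+X_{K-1})\,\PP\big((1+m_{K-1})\sigma>x\big),
\end{equation}
where $\sigma$ has distribution $G$ and is independent of $K$.
\end{theorem}

\begin{remark}\rm
The geometric law of $K$ enters only in the last step of the proof. For any light-tailed
$K\ge1$ independent of (i)--(iii), the proof gives
\begin{equation}\label{eq:general}
 \PP(U>x)\sim\sum_{k\ge1}\sum_{\ell\ge0}\PP(K=k+\ell)\,\EE(1+X_{k-1})\,
 \Gb\Big(\frac{x}{1+m_\ell}\Big).
\end{equation}
For constant $K$, this is the tail of $T_k$ stated in \cite[Corollary~2.1]{FM}.
\end{remark}

\begin{remark}\rm
A separate result, \cite[Theorem~2.2]{FM}, concerns the stationary sojourn time $U^0$. We
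neither use nor reprove it, and its constants, as printed in the version of June 17, 2018,
need correction. Indeed, take Poisson input and $\Gb(x)=x^{-2}$ for $x\ge1$. Services
start at rate $\lambda/q$ and arrivals see time averages. So the residual service time met
on arrival already gives $x\PP(U^0>x)\ge\lambda/(1-p)$ for $x\ge1$. Part (b) of that
theorem gives a limit of $x\PP(U^0>x)$ that is equivalent to $\lambda/(1-p^2)$ as
$\lambda\downarrow0$, and part (a) gives a still smaller one.
\end{remark}

\section{Stopped sums and the principle of a single big jump}
\label{sect:psbj}

The statement in this section does not involve the queue. Let $\sigma_n$ and $S_n$ be as
in (ii). Let $\F_0$ be a $\sigma$-field independent of $\{\sigma_n\}$, and let $\F_n$ be
generated by $\F_0$ and $\sigma_1,\ldots,\sigma_n$.

\begin{theorem}\label{thr:psbj}
Let $G\in\IRV$, let $\nu\ge1$ be a finite $\{\F_n\}$-stopping time, and put $U=S_\nu$.
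Suppose that there are a constant $c\in(0,1/b)$ and a light-tailed $Z\ge0$ such that
\begin{equation}\label{eq:linear}
 n\le Z+cS_n\qquad\mbox{for }1\le n\le\nu .
\end{equation}
Then $\EE\nu<\infty$ and, for every sufficiently small $\delta>0$,
\begin{equation}\label{eq:psbj}
 \PP(U>x)=\sum_{n\ge1}\PP\big(U>x,\,E_n(x)\big)+o(\Gb(x)),
\end{equation}
where $E_n(x)=\{\nu\ge n,\ S_{n-1}\le\delta x,\ \sigma_n>\delta x\}$.
\end{theorem}

In the queue, \eqref{eq:linear} says that the server can only serve customers who have
joined the line, and $cb<1$ is the stability condition.

\section{Proofs of the two theorems}
\label{sect:proofs}

For a given $\delta\in(0,1)$, we write $D=\sup_{x\ge0}\Gb(\delta x)/\Gb(x)$. This is
finite by Lemma~\ref{lem:tails}(a).

\subsection{Proof of Theorem \ref{thr:psbj}}

\noindent{\bf Finite mean.}
Apply \eqref{eq:linear} at the index $\nu\wedge n$. Wald's identity gives
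$\EE(\nu\wedge n)\le\EE Z+cb\,\EE(\nu\wedge n)$. Hence $\EE\nu\le\EE Z/(1-cb)<\infty$.

\medskip\noindent{\bf Splitting at a first passage time.}
Fix $b'\in(b,1/c)$ and let
\[
 M_n=\sup_{j\ge0}\,(S_{n+j}-S_n-b'j).
\]
Each $M_n$ is independent of $\F_n$ and distributed as $M_0$, which is a.s.\ finite by the
strong law. For $n\le\nu$ we have $U\le S_n+M_n+b'\nu$, and $\nu\le Z+cU$ by
\eqref{eq:linear}. Therefore
\begin{equation}\label{eq:key}
 (1-b'c)\,U\le S_n+M_n+b'Z,\qquad n\le\nu .
\end{equation}

Let $0<\delta\le(1-b'c)/4$, $x>0$ and $\theta=\min\{n:S_n>\delta x\}$. Then
$\{\theta\le\nu\}=\{U>\delta x\}$, and $\{\theta\le\nu,\,\sigma_\theta>\delta x\}$ is the
disjoint union of the events $E_n(x)$. So the remainder in \eqref{eq:psbj} equals
\[
 R(x)=\PP(U>x,\ \sigma_\theta\le\delta x).
\]
On this event, $\theta\le\nu$ and $S_\theta\le2\delta x$. Hence \eqref{eq:key} gives
$4\delta x<2\delta x+M_\theta+b'Z$, so that $M_\theta>\delta x$ or $b'Z>\delta x$. The
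event $\{\theta=n\le\nu\}$ belongs to $\F_n$ and is thus independent of $M_n$. Summing
over $n$ and using Lemma~\ref{lem:tails}(b) for $Z$, we obtain
\begin{equation}\label{eq:R}
 R(x)\le\PP(U>\delta x)\,\PP(M_0>\delta x)+o(\Gb(x)).
\end{equation}

\noindent{\bf Solving the inequality.}
Put $w(x)=\PP(U>x)/\Gb(x)$. Then \eqref{eq:R} gives
\begin{equation}\label{eq:R2}
 R(x)/\Gb(x)\le D\,w(\delta x)\,\PP(M_0>\delta x)+o(1).
\end{equation}
Since $\PP(M_0>\delta x)\to0$, it suffices to show that $w$ is bounded. As
$\{\nu\ge n\}\in\F_{n-1}$, we have
$\sum_n\PP(E_n(x))\le\EE\nu\;\Gb(\delta x)\le D\,\EE\nu\;\Gb(x)$. Adding this to
\eqref{eq:R2}, we find constants $C$ and $x_0$ such that
\[
 w(x)\le C+\tfrac12\,w(\delta x),\qquad x\ge x_0 .
\]
The supremum $W(z)$ of $w$ over $[0,z]$ is at most $1/\Gb(z)$, so it is finite. It
satisfies $W(z)\le W(x_0)+C+W(z)/2$. Hence $W(z)\le2W(x_0)+2C$ for all $z$. \pend

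\subsection{Proof of Theorem \ref{thr:main}}

Let $\F_0$ be generated by $N$, $B$ and $K$. Denote by $k(n)$ the round that contains the
$n$th service, that is, $\nu_{k(n)-1}<n\le\nu_{k(n)}$. As long as $\nu_k<n$, the recursion
\eqref{eq:rec} computes $Y_k$ and $\nu_{k+1}$ from $N$, $B$ and
$\sigma_1,\ldots,\sigma_{n-1}$. Hence $k(n)$ and $Y_{k(n)-1}$ are $\F_{n-1}$-measurable.
So is the event $\{\nu\ge n\}=\{K\ge k(n)\}$, and thus $\nu$ is a stopping time.

\begin{lemma}\label{lem:linear}
The stopping time $\nu$ satisfies the assumption \eqref{eq:linear} of
Theorem~\ref{thr:psbj}.
\end{lemma}

\begin{proof}
Choose $\lambda'>\lambda$ and $p'>p$ with $p'+\lambda'b<1$. By Lemma~\ref{lem:tails}(c),
\[
 Z_1=\sup_{j\ge0}\big(j-\lambda'(t_1+\dots+t_j)\big)\quad\mbox{and}\quad
 Z_2=\sup_{j\ge0}\big(B(j)-p'j\big)
\]
are light-tailed. By definition, $N(t)\le Z_1+\lambda't$ and $B(j)\le Z_2+p'j$.

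Let $1\le n\le\nu$ and $k=k(n)$, so that $k\le K$. If $k\ge2$, then $T_{k-1}\le S_n$ and
$Y_{k-2}\le\nu_{k-1}<n$, so \eqref{eq:rec} gives $Y_{k-1}\le N(S_n)+B(n)$. This also
holds for $k=1$, as $Y_0=0$. Hence
\[
 n\le k+Y_{k-1}\le K+Z_1+Z_2+\lambda'S_n+p'n .
\]
This is \eqref{eq:linear} with $c=\lambda'/(1-p')<1/b$ and the light-tailed variable
$Z=(K+Z_1+Z_2)/(1-p')$.
\end{proof}

Next we find the effect of one long service. Let $U^{(n)}(y)$ be the value that $U$ takes
when $\sigma_n$ is replaced by $y$ and all other data are kept. On $\{\nu\ge n\}$, put
$A_n=1+m_{K-k(n)}$.

\begin{lemma}\label{lem:fluid}
Almost surely on $\{\nu\ge n\}$, we have $U^{(n)}(y)/y\to A_n$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Fix an outcome for which $S_j/j\to b$, $N(t)/t\to\lambda$ and $B(j)/j\to p$. Let $Y_j(y)$
and $T_j(y)$ solve \eqref{eq:rec} after the replacement. The numbers $k=k(n)$ and
$Y_{k-1}$ are not affected by it. In terms of the original sums $S$,
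\begin{equation}\label{eq:Ty}
 T_j(y)=y-\sigma_n+S_{j+Y_{j-1}(y)},\qquad j\ge k .
\end{equation}
We claim that, for each $\ell\ge0$,
\[
 b\,Y_{k+\ell-1}(y)=m_\ell\,y+o(y),\qquad T_{k+\ell}(y)=(1+m_\ell)\,y+o(y).
\]
The first relation holds for $\ell=0$. For any $\ell$, it implies the second by
\eqref{eq:Ty}. The two together, with \eqref{eq:rec} and \eqref{eq:m}, give
\[
 b\,Y_{k+\ell}(y)=\big(\lambda b(1+m_\ell)+p\,m_\ell\big)y+o(y)=m_{\ell+1}\,y+o(y).
\]
The claim follows by induction. Take $\ell=K-k$.
\end{proof}

By Lemma~\ref{lem:linear}, Theorem~\ref{thr:psbj} applies. In particular,
$\EE X_{K-1}\le\EE\nu<\infty$. Fix $\delta\le1-\rho$ for which \eqref{eq:psbj} holds. Then
$\delta\le1/A_n$ by \eqref{eq:m}. Let $\Gamma_n(x)=\{y>\delta x:U^{(n)}(y)>x\}$ and
\[
 g_n(x)=1(\nu\ge n,\,S_{n-1}\le\delta x)\,G(\Gamma_n(x)),\qquad
 h_n(x)=1(\nu\ge n)\,\Gb(x/A_n).
\]
Integrating first over $\sigma_n$, which is independent of all other data, we get
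$\PP(U>x,E_n(x))=\EE g_n(x)$.

Fix an outcome in $\{\nu\ge n\}$ for which Lemma~\ref{lem:fluid} holds, and let
$\alpha>1$. For all large $x$, we have $S_{n-1}\le\delta x$, and
$A_ny/\alpha<U^{(n)}(y)<\alpha A_ny$ for every $y>\delta x$. Consequently
\[
 \Gb(\alpha x/A_n)\le g_n(x)\le\Gb\big(x/(\alpha A_n)\big).
\]
Letting $x\to\infty$ and then $\alpha\downarrow1$, we see from \eqref{eq:IRV} that
$g_n(x)\sim h_n(x)$. Moreover, both $g_n(x)$ and $h_n(x)$ lie between $0$ and
$D\,\Gb(x)\,1(\nu\ge n)$. So $(g_n(x)-h_n(x))/\Gb(x)$ tends to zero a.s.\ and is dominated
by $D\,1(\nu\ge n)$. Since $\sum_n\PP(\nu\ge n)=\EE\nu<\infty$, dominated convergence and
\eqref{eq:psbj} yield
\begin{align*}
 \PP(U>x)&=\EE\sum_{n=1}^{\nu}\Gb(x/A_n)+o(\Gb(x))\\
 &=\EE\sum_{k=1}^{K}(1+X_{k-1})\,\Gb\Big(\frac{x}{1+m_{K-k}}\Big)+o(\Gb(x)),
\end{align*}
where we have grouped the services by rounds. The main term is at least $\Gb(x)$, and $K$
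is independent of $\{X_k\}$. This proves \eqref{eq:general}. Finally, for geometric $K$,
\[
 \PP(K=k+\ell)=\frac1q\,\PP(K=k)\,\PP(K-1=\ell),
\]
so the double sum in \eqref{eq:general} factorises into the right-hand side of
\eqref{eq:main}. \pend

\appendix
\section*{Appendix}
\section{Properties of heavy- and light-tailed distributions}

The following facts are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:tails}
Let $G\in\IRV$.
\begin{itemize}
\item[\rm(a)] For each $\delta\in(0,1)$, $\sup_{x\ge0}\Gb(\delta x)/\Gb(x)<\infty$.
\item[\rm(b)] If $Z$ is light-tailed and $\varepsilon>0$, then
$\PP(Z>\varepsilon x)=o(\Gb(x))$.
\item[\rm(c)] If $\xi_1,\xi_2,\ldots$ are i.i.d.\ and integrable, with $\xi_1\le1$ and
$\EE\xi_1<0$, then $M=\sup_{j\ge0}(\xi_1+\dots+\xi_j)$ is light-tailed.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:IRV} and the positivity of $\Gb$, there are $\alpha>1$ and $\eta>0$ such
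that $\Gb(\alpha x)\ge\eta\,\Gb(x)$ for all $x\ge0$. Hence
$\Gb(\alpha^jx)\ge\eta^j\,\Gb(x)$ for all $j\ge1$. Choosing $j$ with
$\alpha^j\delta\ge1$ gives (a). Choosing $x=1$ shows that $\Gb$ decays at most
polynomially, and (b) follows from the exponential Markov inequality.

For (c), dominated convergence gives $(\EE e^{s\xi_1}-1)/s\to\EE\xi_1<0$ as
$s\downarrow0$. So $\varphi=\EE e^{s\xi_1}<1$ for some $s>0$, and
$\EE e^{sM}\le\sum_{j\ge0}\varphi^j<\infty$.
\end{proof}

\end{document}
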